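# Warped products under the $L^2$ curvature flow: global existence in dimension three and blow-up in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Streets' theorem on the gradient flow of $\int|\mathrm{Rm}|^2$ for three-dimensional warped products. We remove its hypothesis on the Euler characteristic of the fibre, and we prove that every rotationally symmetric metric on $S^3$ converges exponentially to a round metric. We then show that the theorem fails in dimension four, where singularities form in finite time, even at arbitrarily small energy. This disproves the four-dimensional case of Streets' main existence conjecture.

## 1. Introduction

On a closed connected $n$-manifold let $\mathcal F(g)=\int|\mathrm{Rm}|^2dV$. The *$L^2$ flow* is $\partial_tg=-\operatorname{grad}\mathcal F$. The *normalized flow* has the extra term $\frac{n-4}{2n}\frac{\mathcal F}{\mathrm{Vol}}g$ and preserves volume.

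### Previous results

Streets [S3, Theorem 1.1] proved that the normalized flow exists for all time for two classes of initial metrics:

1. rotationally symmetric metrics on $S^3$, for which it subconverges to an unidentified critical metric;
2. warped products $ds^2+\psi^2g_\Sigma$ on $S^1\times\Sigma$, where $\Sigma$ is a closed surface of constant curvature with $\chi(\Sigma)\ne0$.

His proof uses the curvature of the fibre to prevent collapse, and does not apply to tori.

His "main existence conjecture" [S3, §9] asserts global existence for $n=2,3$, and for $n=4$ when $\mathcal F$ is below a universal constant. He had already proved the case $n=2$. In [S4] he showed that in the other two cases any finite-time singularity must approach a collapsed region. He also proved convergence to a flat metric for $n=4$ when $\mathcal F$ is small in terms of the Sobolev constant and the volume. For convergence under pinching with positive Yamabe constant, see Bour [B].

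To my knowledge, the torus case has remained open, and finite-time singularities were known only for $n\ge5$ [S3, §8].

### New results

Let $M$ be the mapping torus of an element of $GL_2(\mathbb Z)$. Call a metric on $M$ *torus-symmetric* if its lift to $\mathbb R\times T^2$ is $T^2$-invariant. This class contains all warped products over $S^1$ with flat torus fibre, as well as inhomogeneous metrics on Nil and Sol manifolds. Lott and Šešum [LS] studied it for the Ricci flow.

**Theorem A.**

1. *For every torus-symmetric initial metric the $L^2$ flow exists for all time and satisfies $|\mathrm{Rm}|\le Ct^{-1/2}$, with $C$ universal. The normalized flow also exists for all time. In particular, the hypothesis $\chi(\Sigma)\neq0$ can be removed from Streets' theorem.*
2. *For every rotationally symmetric metric on $S^3$, the normalized flow converges exponentially in $C^\infty$ to a round metric.*

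**Theorem B.** *There are smooth warped products $ds^2+\psi^2g_{S^3}$, both on $S^4$ and on $S^1\times S^3$, whose $L^2$ flows become singular in finite time. For every $\varepsilon>0$ there is a closed four-manifold with a metric of energy $\mathcal F<\varepsilon$ whose $L^2$ flow becomes singular in finite time.*

The method for Theorem A(1) also excludes toroidal neckpinches without any symmetry assumption.

**Theorem C.** *Let $g(t)$, $0\le t<T<\infty$, be an $L^2$ flow on a closed three-manifold. Suppose $Q_i=|\mathrm{Rm}|(x_i,t_i)\to\infty$ and $|\mathrm{Rm}|\le CQ_i$ on $M\times[0,t_i]$. Then every pointed Gromov–Hausdorff limit of $(M,Q_ig(t_i),x_i)$ is a half-line or a noncompact two-dimensional space.*

I do not settle the three-dimensional conjecture for general metrics. The small-energy examples live on $S^1\times S^3/\mathbb Z_k$, so they do not exclude an energy threshold that depends on the manifold. The conjecture explicitly asks for a threshold independent of the topology.

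### Standard facts

The flow on a closed manifold exists for a short time and is unique, so it preserves isometries [S1, K]. We use two results of Streets [S2, Theorem 1.3 and Corollary 1.9].

- **Smoothing.** If $|\mathrm{Rm}|\le Q$ on $[0,t]$, then $|\nabla^j\mathrm{Rm}|\le C_j(Q+t^{-1/2})^{1+j/2}$ at time $t$.
- **Extension.** The flow continues as long as the curvature stays bounded.

The volume form evolves by
$$\partial_t\,dV=\Big(\Delta R+\big(1-\tfrac n4\big)|\mathrm{Rm}|^2\Big)dV. \tag{1.1}$$
Notation introduced in a section is local to that section.

## 2. A Liouville theorem for torus symmetry

### 2.1. The equations

An $\mathbb R^2$-invariant metric on $\mathbb R\times\mathbb R^2$ takes the form $ds^2+\gamma(s)$ when the orbit coordinates $\theta$ are carried along normal geodesics. The map $\theta\mapsto-\theta$ is an isometry. Hence $\operatorname{grad}\mathcal F$ has no mixed components, and this form persists along an invariant flow.

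Let $X=\frac12\gamma^{-1}\partial_s\gamma$ be the shape operator of the orbits. A prime or $\partial$ denotes $\nabla_{\partial_s}$. We use the inner product $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. In a parallel orthonormal frame write
$$X=pI+\begin{pmatrix}z_1&z_2\\z_2&-z_1\end{pmatrix},\qquad y=|z|^2,\qquad \zeta=z\cdot z',\qquad W(X)=\tfrac16(p^2+3y)^2 .$$
Then $|X|^2=p^2+y$. The radial curvature operator is $-(X'+X^2)$, the tangential curvature is $-\det X$, and the other components vanish. Thus
$$\begin{aligned}\tfrac14|\mathrm{Rm}|^2&=2(p'+p^2+y)^2+2|z'+2pz|^2+(p^2-y)^2\\&=2\big(|X'|^2+W\big)+(\partial+2p)\big(\tfrac43p^3+4py\big).\end{aligned}$$
The last term is a divergence, because the adjoint of $\partial$ with respect to $dV$ is $-(\partial+2p)$.

Consider a variation $\dot g=2\alpha\,ds^2+2\gamma(Y\cdot,\cdot)$. Its squared norm is $4(\alpha^2+2|Y|^2)$, and $\partial_tdV=(\alpha+\operatorname{tr}Y)dV$. With $D_t=\partial_t+[Y,\cdot\,]$ we have
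$$D_tX=Y'-\alpha X,\qquad D_t(X')=(D_tX)'-\alpha X'+[[X,Y],X].$$
Now vary $\int(|X'|^2+W)dV$ and integrate by parts. After a constant rescaling of time, the $L^2$ flow is given by
$$-Y=(\partial+2p)^2X'+[[X,X'],X]-\tfrac12(\partial+2p)\nabla W+(|X'|^2+W)I, \tag{2.1}$$
$$-\alpha=2\langle X,X''+2pX'\rangle-|X'|^2-3W. \tag{2.2}$$
Here $\nabla W$ is the gradient with respect to $X$.

### 2.2. A monotonicity formula

The key quantity is $\int|X|^2ds$. It does not involve the area of the orbits, so it remains useful under collapse. We find its sign by systematic integration by parts, in the spirit of Jüngel and Matthes [JM]. Put
$$H=|X''|^2+|X'|^3+|X|^6.$$

**Lemma 2.1.** *There are universal constants $c,C>0$ and functions $J_1,J_2$ with $|J_1|\le CH^{5/6}$ and $|J_2|\le CH^{2/3}$ such that*
$$\partial_t\big(|X|^2ds\big)\le(-cH+J_1'+J_2'')\,ds .$$

*Proof.* Give $X,X',X''$ the weights $1,2,3$. Write $\equiv$ for equality modulo $J_1'+J_2''$, where $J_1,J_2$ are polynomials in $X,X',X''$ of weights $5$ and $4$. Such polynomials obey the stated bounds.

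By (2.1), $\langle X,Y\rangle+\langle X,X''\rangle'$ is such a polynomial of weight $5$. Hence the density of $\partial_t(|X|^2ds)$ is
$$2\langle X,Y'\rangle-\alpha|X|^2\equiv-2\langle X',Y\rangle-\alpha|X|^2 .$$
From (2.1) and (2.2),
$$\begin{aligned}-2\langle X',Y\rangle&\equiv-2|X''|^2+(8p^2+2p')|X'|^2-\nabla^2W(X',X')+4p'W+\operatorname{tr}([X,X']^2),\\
-\alpha|X|^2&\equiv-3|X|^2|X'|^2-4\langle X,X'\rangle^2-p'|X|^4-3|X|^2W,\end{aligned}$$
where
$$\nabla^2W(X',X')=2(p^2+y)p'^2+8pp'\zeta+12\zeta^2+(2p^2+6y)|z'|^2 .$$
The trace term is nonpositive, since $[X,X']$ is skew. The other terms sum to $-\mathcal D$ modulo $p^4p'\equiv0$, where
$$\begin{aligned}\mathcal D={}&2|X''|^2-2p'|X'|^2+(p^2+5y)p'^2+16pp'\zeta+16\zeta^2+(9y-3p^2)|z'|^2\\&-(2p^2y+5y^2)p'+\tfrac12(p^2+y)(p^2+3y)^2 .\end{aligned}$$

Set
$$a=pp'+\tfrac12\zeta+\tfrac25p^3-\tfrac12py,\qquad b=\big(\tfrac12p'+p^2\big)z .$$
We use the relations
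$$p''\zeta+p'z\cdot z''\equiv-p'|z'|^2,\qquad p^3\zeta\equiv-\tfrac32p^2yp',\qquad py\zeta\equiv-\tfrac14y^2p'.$$
Integrating by parts, we find
$$4p''a+4z''\cdot b\equiv-2p'|X'|^2-\tfrac{24}5p^2p'^2+2yp'^2-4pp'\zeta-4p^2|z'|^2,$$
$$\begin{aligned}2a^2+2|b|^2\equiv{}&2p^2p'^2+2pp'\zeta+\tfrac12\zeta^2+\tfrac12yp'^2+\big(\tfrac14y^2-\tfrac65p^2y\big)p'\\&+\tfrac8{25}p^6+\tfrac65p^4y+\tfrac12p^2y^2 .\end{aligned}$$
Therefore $\mathcal D\equiv\mathcal S:=2(p''+a)^2+2|z''+b|^2+\mathcal Q$, with
$$\begin{aligned}\mathcal Q={}&\tfrac{19}5p^2p'^2+18pp'\zeta+\tfrac{31}2\zeta^2+(p^2+9y)|z'|^2\\&+y\Big(\tfrac52p'^2-\big(\tfrac45p^2+\tfrac{21}4y\big)p'\Big)\\&+\tfrac9{50}p^6+\tfrac{23}{10}p^4y+7p^2y^2+\tfrac92y^3 .\end{aligned}$$
Since $y|z'|^2\ge\zeta^2$, the first line is at least
$$\tfrac15p^2p'^2+\tfrac{18}5\big(pp'+\tfrac52\zeta\big)^2+(p^2+2y)|z'|^2 .$$
The second line is at least $\frac12yp'^2-\frac18y(\frac45p^2+\frac{21}4y)^2$. Hence
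$$\mathcal Q\ge\tfrac15|X|^2|X'|^2+\tfrac9{50}p^6+2p^4y+5p^2y^2+y^3 .$$
As $|a|+|b|\le C(|X||X'|+|X|^3)$, it follows that
$$\mathcal S\ge c\big(|X''|^2+|X|^2|X'|^2+|X|^6\big).$$
Finally,
$$|X'|^3\le\big(|X'|\langle X,X'\rangle\big)'+2|X||X'||X''| .$$
Adding a small multiple of the $C^1$ function $|X'|\langle X,X'\rangle$ to $J_1$ completes the proof. ∎

### 2.3. Ancient solutions

Suppose the metric is complete and has bounded curvature. Then $X'+X^2$ is bounded on the whole line, and Riccati comparison in both directions bounds $X$. Bounds on the derivatives of curvature then bound all derivatives of $X$.

**Proposition 2.2.** *Consider a complete $\mathbb R^2$-invariant $L^2$ flow on $\mathbb R\times\mathbb R^2$, defined for $t\le0$. If the curvature and each of its derivatives are uniformly bounded, then the flow is flat.*

*Proof.* Equation (2.2) can be written as
$$\alpha=k'+\big(3|X'|^2+2p'y+3W\big),\qquad k=-2\langle X,X'\rangle-\tfrac43p^3-2py .$$
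The bracket is nonnegative because $3W\ge\frac92y^2$. Also $|k|\le CH^{1/2}$.

Measure the signed arclength $s$ from an orbit that moves with the bounded velocity $-k\,\partial_s$. At a fixed point of the manifold,
$$\partial_ts=k+\int_0^s(\alpha-k')\,ds .$$
Thus $s(\partial_ts-k)\ge0$. For $\lambda>0$, the weight $\eta=\operatorname{sech}(s/\lambda)$ therefore satisfies
$$\partial_t\eta\le\lambda^{-1}|k|\eta,\qquad|\eta'|\le\lambda^{-1}\eta,\qquad|\eta''|\le\lambda^{-2}\eta,\qquad\int\eta\,ds=\pi\lambda .$$
Let $I_\lambda=\int\eta|X|^2ds$. Lemma 2.1 and the inequalities of Young and Hölder give
$$\dot I_\lambda\le\int\eta\big(-cH+C\lambda^{-1}H^{5/6}+C\lambda^{-2}H^{2/3}\big)ds\le-c'\lambda^{-2}I_\lambda^3+C'\lambda^{-5}.$$
If the right side were negative at some time, $I_\lambda$ would be unbounded as $t\to-\infty$. This is impossible because $X$ is bounded. Hence $I_\lambda\le C/\lambda$ at all times. Letting $\lambda\to\infty$ gives $X=0$. ∎

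### 2.4. Proof of Theorem A(1)

A translation of $T^2$ of finite order is fixed by a power of the monodromy, so it acts on a finite cover of $M$. By uniqueness it remains an isometry along the flow. These translations are dense, so torus symmetry is preserved.

Suppose $t^{1/2}|\mathrm{Rm}|$ has no universal bound on the intervals of existence. Choose flows $g_i$ and points $(x_i,t_i)$ that maximize this quantity over times $t\le t_i$, with values tending to infinity. Put $Q_i=|\mathrm{Rm}|(x_i,t_i)$. The flows $Q_ig_i(t_i+t/Q_i^2)$ have $|\mathrm{Rm}|\le\sqrt2$ on the intervals $[-t_iQ_i^2/2,0]$, which exhaust $(-\infty,0]$.

Lift these flows to $\mathbb R\times\mathbb R^2$. Choose coordinates in which the metric at time $0$ is $ds^2+\gamma_i(s)$, with $x_i$ at the origin and $\gamma_i(0)=I$. Smoothing and the resulting bounds on $X$ give a smoothly convergent subsequence. The limit satisfies the hypotheses of Proposition 2.2 and has $|\mathrm{Rm}|=1$ at one point, a contradiction. This proves the estimate, and global existence follows from the extension criterion.

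By (1.1), $\frac d{dt}\mathrm{Vol}=\mathcal F/4$. Cauchy–Schwarz applied to the trace of $\partial_tg$ gives $\dot{\mathcal F}\le-\mathcal F^2/(12\,\mathrm{Vol})$. So $\mathrm{Vol}^{1/3}\mathcal F$ is nonincreasing, and $\mathrm{Vol}^{4/3}$ grows at most linearly. The time variable of the normalized flow is a constant multiple of $\int\mathrm{Vol}^{-4/3}dt$, which therefore diverges. ∎

The rate $t^{-1/2}$ is sharp. For the Sol metrics with $p=0$ and $X'=0$, the equations give $\dot y=-9y^3$, and $|\mathrm{Rm}|$ is a multiple of $y$.

### 2.5. Proof of Theorem C

Work with the rescaled flows $Q_ig(t_i+t/Q_i^2)$. By smoothing, $|\mathrm{Rm}|\ge\frac12$ at time $0$ on a ball of fixed radius about $x_i$. This ball has volume at most $4Q_i^{-1/2}\mathcal F(g(0))$, which tends to zero. The total volume is at least $Q_i^{3/2}\mathrm{Vol}(g(0))$, which tends to infinity. By volume comparison, the limit is a noncompact Alexandrov space of dimension one or two. It remains to exclude a line.

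Suppose the limit is a line. We use the fibration theorem for collapse with bounded curvature, due to Fukaya and to Cheeger–Fukaya–Gromov [CFG, §§2–4]. It provides domains $U_i\supset B(x_i,r_i)$, with $r_i\to\infty$, that fibre over intervals. The fibres are tori or Klein bottles with bounded second fundamental form and diameter tending to zero. The universal covers $\widetilde U_i$ have injectivity radius bounded below at the base point.

The lifted flows therefore subconverge to a complete nonflat ancient flow, with all derivatives of curvature bounded. The deck groups contain $\mathbb Z^2$ with index at most two. These subgroups converge to a closed abelian group that acts isometrically at every time. Its orbits are the limits of the lifted fibres.

An element that fixes a point fixes that point's whole orbit, because the group is abelian. It also fixes the normal direction, because it preserves every orbit. So it is the identity, and the action is free. The universal cover of the limit is thus an $\mathbb R^2$-invariant flow on $\mathbb R\times\mathbb R^2$. This contradicts Proposition 2.2. ∎

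## 3. Convergence to the round three-sphere

**Proposition 3.1.** *A rotationally symmetric metric on $S^3$ that is critical for $\mathcal F$ at fixed volume is round.*

*Proof.* Write $g=ds^2+\psi^2g_{S^2}$, and put
$$p=\frac{\psi'}\psi,\qquad K=-\frac{\psi''}\psi,\qquad L=\frac{1-\psi'^2}{\psi^2},\qquad S=2K+L,\qquad d=K-L .$$
Then
$$p'=-K-p^2,\qquad L'=2pd,\qquad(\psi^3d)'=\tfrac12\psi^3S'. \tag{3.1}$$
By scaling, $g$ is critical for $\mathcal F+\Lambda\,\mathrm{Vol}$ with $\Lambda=\mathcal F/(3\,\mathrm{Vol})>0$. Rescale so that $\Lambda=4$. The reduced Lagrangian is then $2\psi''^2+(1-\psi'^2)^2\psi^{-2}+\psi^2$. Criticality under variations of $ds$ says that its Hamiltonian vanishes:
$$2\psi''^2-4\psi'\psi'''-4\psi'^2L-\psi^2L^2-\psi^2=0.$$
Equivalently,
$$2pS'=1+L^2-2K^2. \tag{3.2}$$
In particular $K\ne0$ wherever $p=0$, so the zeros of $p$ are isolated. Differentiating (3.2) and dividing by $2p$ gives $S''-pS'=2(K^2-L^2)$. At an interior critical point of $\psi^3d$ we therefore have
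$$2K^2=1+L^2,\qquad(\psi^3d)''=\tfrac12\psi^3(1-L^2). \tag{3.3}$$

*Step 1: $L\ge-1$, and $d=0$ at any interior point where $L=-1$.* At an interior negative minimum of $L$ we have $p\ne0$. So $d=0$ there, and
$$L''=2pd'=pS'=\tfrac12(1-L^2).$$
Near a pole, write $L=L_0+cs^2+O(s^4)$. Then $S=3L_0+5cs^2+O(s^4)$, and (3.2) gives $20c=1-L_0^2$. In neither case can a minimum lie below $-1$.

*Step 2: $d\le0$.* The function $\psi^3d$ vanishes at the poles. At a positive maximum, (3.3) gives $|L|\ge1$ and $|K|\le|L|$. Since $K>L$, this forces $L\le-1$, contrary to Step 1.

*Step 3: $L\ge1$.* From any point, move in a direction of increasing $\psi$ until a local maximum of $\psi$ is reached. By (3.1) and Step 2, $L$ does not increase along the way. At the maximum $0\le K\le L$ and $2K^2=1+L^2$, so $L\ge1$.

*Step 4: $d=0$.* At a negative minimum of $\psi^3d$, (3.3) and Step 3 give $L=1$ and $K=-1$. The point is then a minimum of $L$, so $p=0$. But then $L''=2p'd=-4$, a contradiction.

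Thus $K=L$, and this function is constant by (3.1). ∎

*Proof of Theorem A(2).* Scale so that the volume is that of the unit sphere. The proof of [S3, Theorem 1.1] shows that the curvature is bounded above, and the injectivity radius below, uniformly for $t\ge0$. The diameter is therefore bounded. By smoothing, so are all derivatives of curvature for $t\ge1$.

Since $\dot{\mathcal F}=-\|\partial_tg\|_{L^2}^2$, every sequence of times tending to infinity has a subsequence along which the metrics converge smoothly, after reparametrizing $s$, to a rotationally symmetric critical metric. That metric is round by Proposition 3.1.

We finish with a Łojasiewicz inequality, as in [Si]. The conformal coordinate $\int ds/\psi$ shows that $g(t)$ is isometric to $e^{2v}g_{S^3}$, with $v\to0$ in $C^\infty$. By the implicit function theorem, a small Möbius transformation makes $v$ orthogonal to the first spherical harmonics. The volume constraint makes the mean $\bar v$ of order $\|v\|_{L^2}^2$.

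The linearization of $R$ is $-4(\Delta+3)v$, and $\frac14|\mathrm{Rm}|^2=\frac1{12}R^2+|\mathring{\mathrm{Ric}}|^2$. The normalized version of (1.1) thus gives, in $L^2$,
$$\tfrac12\operatorname{tr}\partial_tg=-4(\Delta+1)(\Delta+3)(v-\bar v)+o(\|v\|_{H^4}).$$
The eigenvalues of $-\Delta$ that occur in $v-\bar v$ are at least $8$. As the round metric is critical at fixed volume, for large $t$ we obtain
$$0\le\mathcal F(g(t))-\mathcal F(g_{S^3})\le C\|v\|_{H^2}^2\le C\|\partial_tg\|_{L^2}^2 .$$
Hence $\int_t^\infty\|\partial_tg\|^2_{L^2}$ decays exponentially. Interpolating with the uniform bounds shows that $\partial_tg$ decays exponentially in every $C^j$ norm. So $g(t)$ converges exponentially, and its limit is round. ∎

## 4. Finite-time blow-up in dimension four

The initial metric will have a tiny Schwarzschild neck, surrounded by a region where the scalar curvature is very negative. In dimension four, a logarithmic cutoff lets us create such a region while keeping $\|\operatorname{grad}\mathcal F\|_{L^2}$ bounded on average in time. We then find a quantity that decreases at a large rate but is bounded below while the neck exists. The phenomenon is analogous to the blow-up of the harmonic map flow [CDY], although the proof uses no maximum principle.

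### 4.1. The equations

Let $g=ds^2+\psi^2g_{S^3}$ be symmetric under reflection in the *neck* $s=0$. We work on one half of the manifold. This half ends at a pole for $S^4$, and at a second sphere of reflection for $S^1\times S^3$. Let $d\xi=ds/\psi$, with $\xi=0$ at the neck, and set
$$u=\log\psi,\qquad q=\psi_s=u_\xi,\qquad\rho=R/6,\qquad d\nu=\psi^4d\xi,$$
$$\mu=\psi^2(1-q^2),\qquad m=\psi(0)^2=\mu(0).$$
The sectional curvatures are $-q_\xi/\psi^2$ and $(1-q^2)/\psi^2$. Hence
$$\psi^2\rho=1-q^2-q_\xi,\qquad\mu_\xi=2q\rho\psi^4, \tag{4.1}$$
and
$$\mathcal F=48\pi^2\mathcal E,\qquad\mathcal E:=\int\big(q_\xi^2+(1-q^2)^2\big)d\xi .$$

By Gauss–Bonnet, $\mathcal F=2\int|\mathrm{Weyl}|^2+\frac13\int R^2-32\pi^2\chi(M)$. Our metrics are locally conformally flat, so the first term has zero gradient. After rescaling time by a factor $2$, the flow is
$$\partial_tg=2\big(\Delta\rho\;g-\nabla^2\rho+\rho\,\mathring{\mathrm{Ric}}\big).$$
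Write $\partial_t\,ds=\psi^{-2}E_0\,ds$ and $\partial_tu=\psi^{-2}E_1$, with time derivatives taken at fixed points of $M$. Then
$$E_0=3(q\rho_\xi-Z\rho),\qquad E_1=\rho_{\xi\xi}+q\rho_\xi+Z\rho, \tag{4.2}$$
where
$$Z=\tfrac12(1-q^2+q_\xi)=q_\xi+\tfrac12\psi^2\rho .$$
The volume is constant, and
$$\dot{\mathcal E}=-G^2,\qquad G^2:=\tfrac23\int(E_0^2+3E_1^2)\,d\xi .$$

### 4.2. The initial metric

Let $N$ be large. From now on, all constants $c,C$, and those implicit in $O(\cdot)$, are independent of $N$. Put
$$\epsilon=e^{-N^2},\qquad r=\epsilon^4,\qquad T=Nr^4 .$$
Fix a smooth nonincreasing function $\beta$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Define
$$\Phi(u)=-N\beta(3+u/N^2).$$
Then $\Phi=-N$ for $\psi\le r$, and $\Phi=0$ for $\psi\ge\epsilon^3$. The functions $\Phi'$ and $\Phi''$ are bounded in $L^2(\mathbb R)\cap L^\infty(\mathbb R)$ independently of $N$. Set
$$h(\psi)=\beta(1+\log\psi)\Big(\epsilon^{20}+2\int_0^\psi v^3\Phi(\log v)\,dv\Big),\qquad f(\psi)=1-\psi^2-\frac{h(\psi)}{\psi^2}.$$

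For $\psi\le r$ we have $f=1+(\frac N2-1)\psi^2-\epsilon^{20}\psi^{-2}$. So $f$ has a simple zero $\psi_0\in[\frac12\epsilon^{10},\epsilon^{10}]$, and $f\ge1-\psi_0^2/\psi^2$ on $[\psi_0,r]$. Also $f\ge\frac12$ on $[r,1/e]$, and $f=1-\psi^2$ for $\psi\ge1/e$.

Solve $\psi_{ss}=\frac12f'(\psi)$ with $\psi(0)=\psi_0$ and $\psi_s(0)=0$. The solution is smooth and even, and satisfies $q^2=f(\psi)$. It increases until $\psi=1$, and near that value the metric is exactly round. Reflecting there gives a metric on $S^1\times S^3$. Continuing with a round hemisphere instead gives a metric on $S^4$.

On the increasing part, $\mu=\psi^4+h$, so $\rho=2+h'/(2\psi^3)$. Thus $\rho=2+\Phi$ for $\psi\le e^{-2}$, and $\rho=2+O(N\epsilon^{12})$ beyond. The part where $\psi\le\epsilon^3$ has $\xi$-length $O(N^2)$, and on it $\psi^2|1-q|\le|\mu|\le CN\epsilon^{12}$. Consequently, over the increasing part,
$$\int(\rho-2-q\Phi)^2d\nu\le CN^6\epsilon^{24}. \tag{4.3}$$

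Since $q=0$ at both ends of the increasing part, (4.1) shows that its contribution to $\mathcal E$ is $\int\rho^2d\nu$. As $N\to\infty$, this tends to $4\int_0^{\pi/2}\sin^3s\,ds=\frac83$. The extra hemisphere contributes $\frac43$. So for large $N$, along the whole flow, $\int d\nu\ge\frac12$ and
$$\mathcal E\le3\ \text{ on }S^1\times S^3,\qquad\mathcal E\le3+\tfrac43\ \text{ on }S^4. \tag{4.4}$$

**We assume that the flow is smooth on $[0,T]$ and derive a contradiction.**

### 4.3. Geometry while the neck is small

At each time let $\xi_*$ be a maximum point of $\psi$, and let $\Omega=[0,\xi_*]$. Write $\|\cdot\|$ for the norm of $L^2(\Omega,d\xi)$.

**Lemma 4.1.** *At any time when $\psi(0)\le r/e$, the following hold on $\Omega$.*

- (a) $\psi(\xi_*)\ge c$, $\ -\frac12\le q\le2$, and $\|1-q\|+\|q_\xi\|\le C$.
- (b) $\psi(\xi_1)\le Ce^{-(\xi_2-\xi_1)/2}\psi(\xi_2)$ whenever $\xi_1\le\xi_2$.
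- (c) $\int_\Omega w(u)\,d\xi\le C\big(\int_{\mathbb R}w+\sup w\big)$ for every $w\ge0$.
- (d) $\|\rho_\xi\|+|\rho(0)|\le CG$.

*Proof.* (a) Integrate the identity $(q\psi^4)_\xi=(1+3q^2)\psi^4-\rho\psi^6$ over the half-manifold. This gives
$$\int d\nu\le\psi(\xi_*)^2\int|\rho|\,d\nu.$$
Since $\int\rho^2d\nu\le2\mathcal E$, Cauchy–Schwarz yields $\psi(\xi_*)\ge c$.

The integrand of $\mathcal E$ is at least $2|1-q^2||q_\xi|$. On $S^4$, the function $q$ passes from $0$ to $-1$ outside $\Omega$, which costs at least $\frac43$. In both cases, therefore, $\Omega$ contributes at most $3$ to $\mathcal E$, and $q=0$ at its ends.

If $q\le\frac12$ throughout $\Omega$, then $q\le(1-q^2)^2$ there. This gives $u(\xi_*)-u(0)\le3$, which is false for large $N$. So $q$ reaches $\frac12$. Reaching $-\frac12$ as well would cost at least
$$4\int_{-1/2}^{1/2}(1-v^2)\,dv=\tfrac{11}3>3,$$
and reaching $2$ would cost at least $8$. Hence $-\frac12\le q\le2$ and $|1-q|\le2|1-q^2|$, which proves (a).

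(b) By (a), $u(\xi_2)-u(\xi_1)\ge(\xi_2-\xi_1)-C\sqrt{\xi_2-\xi_1}$.

(c) Multiply the inequality $1\le2q+(1-q)^2$ by $w(u)$ and integrate, using $q\,d\xi=du$.

(d) By (4.2), $(\psi^2\rho_\xi)_\xi=\psi^2(E_1+E_0/3)$. By symmetry, $\rho_\xi(0)=0$. So (b) gives
$$|\rho_\xi(\xi)|\le C\int_0^\xi e^{-(\xi-\sigma)}\big(|E_0|+|E_1|\big)(\sigma)\,d\sigma .$$
Young's inequality yields $\|\rho_\xi\|\le CG$. Then $\|Z\rho\|\le CG$ by the formula for $E_0$.

Let $\xi_1$ be the first point where $q=\frac12$. By (a), $\xi_1\le C$ and $\|Z\|\le C$. On $[0,\xi_1]$ we have $|\rho-\rho(0)|\le CG$, and $\int_0^{\xi_1}Z\,d\xi\ge\frac12\int_0^{\xi_1}q_\xi\,d\xi=\frac14$. Therefore
$$\tfrac14|\rho(0)|\le\int_0^{\xi_1}\big(|Z\rho|+|Z||\rho-\rho(0)|\big)d\xi\le CG .\qquad∎$$

The integrands over $\Omega$ that we differentiate in time all vanish where $\psi\ge\epsilon^3$. For these, $\Omega$ may be treated as a fixed subset of $M$. To see this, take maximum points at two nearby times. Apply (a) and (b) at the time whose maximum point is farther from the neck. This shows that $\psi\ge c$ between the two points at that time, and hence $\psi>\epsilon^3$ there at both times.

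Let $a(u)$ be smooth and vanish for $\psi\ge\epsilon^3$, and let $b(q)$ be a polynomial. We have $\psi^2d\xi=\psi\,ds$ and $\partial_tq=(E_1/\psi)_s-qE_0/\psi^2$. One integration by parts gives
$$\begin{aligned}\frac d{dt}\int_\Omega a(u)b(q)\psi^2d\xi={}&\int_\Omega\Big[(b-qb')\big(aE_0+(a+a')E_1\big)-ab''q_\xi E_1\Big]d\xi\\&-\tfrac12a(u(0))\,b'(0)\,\dot m .\end{aligned} \tag{4.5}$$

### 4.4. The negative curvature persists

Define
$$D=\int\big(\rho-2-\mathbf 1_\Omega\,q\Phi(u)\big)^2d\nu+N(m-m^2).$$

**Lemma 4.2.** *On $[0,T]$ we have $m\le Cr^4$ and $D\le CT$. Moreover $\int_0^TG^2dt\le CT$.*

*Proof.* Work on the maximal initial time interval on which $\psi(0)\le r/e$. There $\Phi(u(0))=-N$. By (4.1), $(\mu-\psi^4)_\xi=2q(\rho-2)\psi^4$. Hence
$$-2\int_\Omega q\Phi(\rho-2)\,d\nu=-N(m-m^2)+\int_\Omega\Phi'q(\mu-\psi^4)\,d\xi .$$
The integral $\int_\Omega\Phi'q\psi^4d\xi=\int_{\mathbb R}\Phi'e^{4u}du$ is constant in time. Thus
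$$D=\int(\rho-2)^2d\nu+\int_\Omega\Phi'(u)(q-q^3)\psi^2d\xi+\int_\Omega\big(\Phi^2e^{2u}\big)q^2\psi^2d\xi+\text{const}.$$

Consider the first term. Both $\int\rho^2d\nu-\mathcal E$ and the volume are constant. The gradient of the total scalar curvature is $\frac12Rg-\mathrm{Ric}$, which is bounded in $L^2$ by (4.4). So the first term has derivative $-G^2+O(G)$.

Apply (4.5) to the other two terms. The boundary contribution vanishes in each case. For both $a=\Phi'$ and $a=\Phi^2e^{2u}$, Lemma 4.1(c) gives $\|a\|+\|a'\|+\sup|a|\le C$. So both derivatives are $O(G)$, and
$$\dot D\le-G^2+CG\le-\tfrac12G^2+C .$$
By (4.3), $D(0)\le CN^6\epsilon^{24}+N\epsilon^{20}\le r^4$. Therefore
$$D(t)+\tfrac12\int_0^tG^2dt\le CT.$$
Since $D\ge Nm/2$, this gives $m\le Cr^4$. Then $\psi(0)\le Cr^2<r/e$, so the interval is all of $[0,T]$. ∎

We record two consequences. For any fixed $C_0$, Lemma 4.1(c) shows that $\Omega\cap\{\psi\le C_0r\}$ has $\nu$-measure $O(r^4)$. Since $|\Phi|\le N$, Lemma 4.2 gives
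$$\int_{\Omega\cap\{\psi\le C_0r\}}\rho^2d\nu\le CN^2r^4. \tag{4.6}$$

Next let $\mathcal A=\Omega\cap\{r/e\le\psi\le r\}$, a set of $\xi$-measure at most $C$. Integrate $\mu_\xi=2q\rho\psi^4$ from the neck, using Lemma 4.1(b) and (4.6). This gives $|\mu|\le CNr^4$ on $\mathcal A$, and hence
$$|1-q|\le CNr^2\quad\text{on }\mathcal A. \tag{4.7}$$
On $\mathcal A$ we have $\Phi=-N$ and $d\xi\le Cr^{-4}d\nu$. So the bound $D\le CNr^4$ implies
$$\int_{\mathcal A}(\rho+N)^2d\xi\le CN. \tag{4.8}$$

### 4.5. Proof of Theorem B

Let $\eta(u)=\beta(u-\log r)$. Then $\eta=1$ at the neck, and $\eta_\xi$ is bounded and supported in $\mathcal A$. Define
$$V=\frac m2+\int_\Omega\eta(u)(q-q^3)\psi^2d\xi .$$

*A lower bound for the change in $V$.* Put $\Theta(u)=\int_u^\infty\eta$, so that $0\le\Theta\le\log_+(r/\psi)$. The integrand of $V$ is $-\Theta_\xi\,\mu$. By (4.1),
$$V=\Big(\tfrac12+\Theta(u(0))\Big)m+2\int_\Omega\Theta q\rho\,d\nu .$$
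Lemma 4.1(c) gives $\int_\Omega\Theta^2d\nu\le Cr^4$. By (4.6), the last term is therefore $O(Nr^4)=O(T)$. The first term is always positive, and initially it is $O(N^2\epsilon^{20})$. Hence
$$V(T)-V(0)\ge-CT. \tag{4.9}$$

*The derivative of $V$.* The term $m/2$ cancels the boundary term in (4.5). With Lemma 4.1(a) and (c), we get
$$\begin{aligned}\dot V&=\int_\Omega\Big[2q^3\big(\eta E_0+(\eta+\eta')E_1\big)+6\eta qq_\xi E_1\Big]d\xi\\&=2\int_\Omega\eta(E_0+E_1)\,d\xi+O(G).\end{aligned}$$
Here $E_0+E_1=\rho_{\xi\xi}+4q\rho_\xi-2Z\rho$. By Lemma 4.1(a) and (d),
$$\int_\Omega\eta\rho_{\xi\xi}\,d\xi=-\int_\Omega\eta_\xi\rho_\xi\,d\xi=O(G),$$
$$\int_\Omega\eta q\rho_\xi\,d\xi=\int_\Omega\eta\rho_\xi\,d\xi+O(G)=-\rho(0)-\int_\Omega\eta_\xi\rho\,d\xi+O(G).$$
Also $Z\rho=q_\xi\rho+\frac12\psi^2\rho^2\ge q_\xi\rho$, so
$$\int_\Omega\eta Z\rho\,d\xi\ge\int_\Omega\eta\rho\,(q-1)_\xi\,d\xi=\rho(0)+\int_\Omega(1-q)\eta_\xi\rho\,d\xi+O(G).$$
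Combining these,
$$\dot V\le-12\rho(0)-\int_{\mathcal A}\big(8+4(1-q)\big)\eta_\xi\rho\,d\xi+CG .$$
Now $|\rho(0)|\le CG$ and $\int_{\mathcal A}\eta_\xi\,d\xi=-1$. So (4.7) and (4.8) give
$$\dot V\le-8N+C\sqrt N+CG .$$
By Lemma 4.2, $\int_0^TG\,dt\le CT$. Therefore
$$V(T)-V(0)\le\big(-8N+C\sqrt N\big)T,$$
which contradicts (4.9) for large $N$.

Thus, on both $S^4$ and $S^1\times S^3$, the maximal existence time is finite. The curvature is unbounded at that time by the extension criterion.

Finally, let $\mathbb Z_k$ act freely on $S^3\subset\mathbb C^2$ by scalar multiplication. Our initial metric descends to the closed manifold $S^1\times S^3/\mathbb Z_k$. By (4.4), its energy there is
$$\mathcal F\le\frac{144\pi^2}{k}.$$
The flow on the quotient lifts to the flow on $S^1\times S^3$, so it too becomes singular in finite time. Taking $k$ large completes the proof. ∎
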